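# The first-order strength of the pigeonhole hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principle $\Sigma^0_m\text{-Subset}$ says that every $\Sigma^0_m$-definable class, or its complement, has an infinite subset. Le Houérou, Levy Patey and Mimouni proved that these principles and their $\Delta^0_m$ versions form a strict hierarchy, and that $\Sigma^0_m\text{-Subset}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_m$. We prove, for every $m\ge2$, that it is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_m$, and that the entire hierarchy is $\forall\Pi^0_{m+2}$-conservative over this theory. Both results are sharp. In particular, the entire hierarchy is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$. We also strengthen the strictness theorem by separating the $\Delta^0_{m+1}$ and $\Sigma^0_{m+1}$ levels, over $\mathsf B\Sigma^0_m$, by a first-order sentence.

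## 1. Introduction

A set $H$ is *homogeneous* for $A$ if $H\subseteq A$ or $H\cap A=\emptyset$. The principle $\Gamma\text{-Subset}$ says that every $\Gamma$-definable class has an infinite homogeneous set. Number and set parameters are allowed. Let $\text{Arith-Subset}$ be the union of the principles $\Sigma^0_k\text{-Subset}$ for $k\ge1$. For $m\ge2$, put
$$\mathsf B_m=\mathsf{RCA}_0+\mathsf B\Sigma^0_m,\qquad \mathsf W_m=\mathsf{WKL}_0+\mathsf{COH}+\mathsf B\Sigma^0_m .$$
A $\forall\Pi^0_k$ sentence has the form $\forall X\,\varphi(X)$ with $\varphi\in\Pi^0_k$.

### Previous results

Le Houérou, Levy Patey and Mimouni [LPM] proved the following.

1. The hierarchy $\Sigma^0_1\text{-Subset}<\Delta^0_2\text{-Subset}<\Sigma^0_2\text{-Subset}<\Delta^0_3\text{-Subset}<\cdots$ is strict over $\mathsf{RCA}_0$ (Main Theorem 1.9).
2. For $m\ge2$, $\Sigma^0_m\text{-Subset}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_m$ (Main Theorem 1.10). For the entire hierarchy, the resulting first-order upper bound is full Peano arithmetic.
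3. $\mathsf B_m+\Delta^0_{m+1}\text{-Subset}$ proves the cardinality principle $\mathsf C\Sigma_{m+1}$, which $\mathsf{RCA}_0+\mathsf I\Sigma^0_m$ does not prove (Proposition 8.15 and its proof). This principle says that no $\Sigma_{m+1}$ formula defines a total injection with bounded range. It is a $\Pi_{m+3}$ sentence.

More is known at the level $\Delta^0_2$. The principle $\Delta^0_2\text{-Subset}$ implies $\mathsf B\Sigma^0_2$, and its conjunction with $\mathsf{COH}$ is equivalent to $\mathsf{RT}^2_2$ [CJS, CLY]. Patey and Yokoyama [PY] proved that $\mathsf{RT}^2_2$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$. Le Houérou, Levy Patey and Yokoyama [LPY] proved that it is $\forall\Pi^0_4$-conservative over $\mathsf B_2$. Recently Hwang [Hw] proved full $\Pi^1_1$-conservation over $\mathsf B_2$, and Patey [P] proved the same for the Ordered Variable Word theorem.

The results on $\mathsf{RT}^2_2$ do not cover the next level. Benham et al. [B+] showed that $\mathsf{RT}^2_2$ does not imply $\Sigma^0_2\text{-Subset}$. They also showed that $\mathsf{COH}+\Sigma^0_2\text{-Subset}$ is equivalent to $\mathsf{GST}_1$, the Ginsburg–Sands theorem for $T_1$ spaces.

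### New results

Fix $m\ge2$.

**Theorem A.** *For every countable $(M,Z)\models\mathsf B\Sigma^0_m$ there is $S\ni Z$ with $(M,S)\models\mathsf W_m+\Sigma^0_m\text{-Subset}$. Hence this theory is $\Pi^1_1$-conservative over $\mathsf B_m$.*

This answers Question 9.3 of [LPM] and the version for all $m$ raised in §1.4 of that paper. It follows that the first-order parts of $\mathsf{RCA}_0+\Sigma^0_2\text{-Subset}$ and of $\mathsf{RCA}_0+\mathsf{GST}_1$ are exactly $\mathsf B\Sigma_2$, which answers Question 8.5 of [B+].

**Theorem B.** *The theory $\mathsf W_m+\text{Arith-Subset}$ is $\forall\Pi^0_{m+2}$-conservative over $\mathsf B_m$, and $\forall\Pi^0_{m+1}$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_{m-1}$.*

In particular, $\mathsf{WKL}_0+\mathsf{RT}^2_2+\text{Arith-Subset}$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$. It therefore does not prove that the Ackermann function is total. So it proves neither $\mathsf I\Sigma^0_2$ nor the well-foundedness of $\omega^\omega$. This answers Questions 9.4 and 9.5 of [LPM] negatively.

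Both theorems are sharp, by item 3 above. Theorem A fails for $\Delta^0_{m+1}\text{-Subset}$, and conservation over $\mathsf B_m$ in Theorem B fails for $\Pi_{m+3}$ sentences.

Theorem B follows from an exact criterion. A *scale* in $M$ is an unbounded, piecewise coded set $C$ whose increasing enumeration $(a_i)_{i\in I}$ is indexed by a proper cut $I$. If $(M,Z)\models\mathsf B\Sigma^0_m$, then a $\Delta_m(Z)$ scale exists exactly when $\mathsf I\Sigma_m(Z)$ fails; see [FKWY, §1]. Say that $B\subseteq I$ *has a coded solution* if there is an $M$-finite set $d$ such that $d\cap I$ is cofinal in $I$ and homogeneous for $B$.

**Theorem C.** *Let $(M,Z)\models\mathsf B\Sigma^0_m$ be countable, and let $C$ be a $\Delta_m(Z)$ scale with cut $I$. The following are equivalent.*

- (a) *There is $S\ni Z$ with $(M,S)\models\mathsf B_m+\text{Arith-Subset}$.*
- (b) *There is $S\ni Z$ with $(M,S)\models\mathsf W_m+\text{Arith-Subset}$.*
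- (c) *Every subset of $I$ definable with parameters in $(M,I)$ has a coded solution.*

Finally, we strengthen the strictness theorem.

**Theorem D.** *There is a first-order sentence that is provable in $\mathsf B_m+\Sigma^0_{m+1}\text{-Subset}$ but not in $\mathsf W_m+\Delta^0_{m+1}\text{-Subset}$.*

Write $\mathrm{FO}$ for the set of first-order consequences. Theorems A and D, together with item 3, give
$$\mathrm{FO}(\mathsf B_m)=\mathrm{FO}(\mathsf B_m+\Sigma^0_m\text{-Subset})\subsetneq\mathrm{FO}(\mathsf B_m+\Delta^0_{m+1}\text{-Subset})\subsetneq\mathrm{FO}(\mathsf B_m+\Sigma^0_{m+1}\text{-Subset}).$$
Thus every step of the hierarchy above $\Sigma^0_2\text{-Subset}$ is witnessed, over the appropriate $\mathsf B_m$, by a first-order sentence. In contrast, no $\Pi^1_1$ sentence witnesses the step from $\Delta^0_2\text{-Subset}$ to $\Sigma^0_2\text{-Subset}$.

We do not settle whether some level of the hierarchy implies $\mathsf{COH}$ [LPM, Question 9.1].

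### Method and credits

We construct a sequence of finite hypergraphs of growing chromatic number with the following property: every infinite set $G$ formed by choosing at most one edge from each hypergraph satisfies $G'\le_T G\oplus\emptyset'$. The construction can be carried out inside any given sequence of this kind. It can therefore be iterated, which controls any fixed number of jumps using only collection.

When induction fails, we show that every arithmetical set is a union of classes of a colouring with boundedly many colours. Choosing monochromatic edges then reduces the pigeonhole problem to a problem on a cut.

Several ingredients have precedents.

- First-jump control is from [CJS], and our counting argument is a form of Shore blocking. Large chromatic number is a finite form of the largeness notion of Monin and Patey [MP].
- Patey [P], building on Liu and Patey [LP], uses a finitely branching tree all of whose paths are generalized low. Placing jumps in a model of $\mathsf{WKL}_0^*$ follows [FKWY, P].
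- Reduction to a cut by the coding lemma of Chong and Mourad [CM] appears in [KKY]. Lemma 5.2 is related to the truth-coding arguments discussed in [FKWY, §2].
- Models with a definable standard cut and a rich standard system were used in [CSY].

We know Hwang's theorem only through its statement in [P], and we do not use it. Our one-jump argument in Lemmas 3.1–3.3 may overlap with Hwang's proof, and we claim no priority for that part.

## 2. Preliminaries

The theory $\mathsf{RCA}_0^*$ has $\Delta^0_1$-comprehension, $\Delta^0_1$-induction and exponentiation. It proves $\mathsf B\Sigma^0_1$. Adding weak König's lemma gives $\mathsf{WKL}_0^*$, which proves $\Sigma^0_1$-separation and König's lemma for $r$-ary trees.

The standard integers are denoted by $\omega$, and $m,n$ are always standard. Inside a model, "finite" means coded by a number. We use binary coding, so the subsets of $[0,u]$ are the sets with codes below $2^{u+1}$. A colouring with $r$ colours is a map into $r=[0,r)$, and its *classes* are its fibres.

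Write $X\le Y$ if $X$ is $\Delta_1(Y)$-definable with number parameters. The jump $Y'$ is the set of $e$ such that machine $e$ halts with oracle $Y$. A computation of $s$ steps queries only numbers at most $s$.

We use four standard facts.

**(P1) Jumps** (see [HP, §I.2], [FKWY, §1], [P, §2]). Let $n\ge1$ and $(M,Y)\models\mathsf B\Sigma^0_{n+1}$. Then:

- the $\Delta_1(Y)$ sets form a model of $\mathsf B_{n+1}$;
- the $\Delta_{n+1}(Y)$ sets form a model of $\mathsf{RCA}_0^*$ containing $Y,Y',\dots,Y^{(n)}$;
- $\Sigma_{n+k}(Y)=\Sigma_k(Y^{(n)})$ for $k\ge1$.

For each $\Sigma^0_n$ formula $\varphi$ there is an elementary function $q$ such that $\mathsf B\Sigma^0_{n+1}$ proves $\varphi(\bar x,Y)\leftrightarrow q(\bar x)\in Y^{(n)}$.

Conversely, let $(M,\mathcal X)\models\mathsf{RCA}_0^*$. If $Y,\dots,Y^{(n)}\in\mathcal X$, then $(M,Y)\models\mathsf B\Sigma^0_{n+1}$. The relation $\le$ is transitive on $\mathcal X$. If $X\le Y$ and $Y,Y'\in\mathcal X$, then $X'\le Y'$.

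**(P2) Adding paths.** Every countable model of $\mathsf{RCA}_0^*$ extends to a countable model of $\mathsf{WKL}_0^*$ with the same first-order part [SS, §4]. Harrington's theorem is the same statement for $\mathsf{RCA}_0$ and $\mathsf{WKL}_0$ [Si, §IX.2]. In particular, $\mathsf{WKL}_0$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$.

**(P3) Low basis theorem** ([HP, §I.3]; see also [P, §2]). If $(M,Y)\models\mathsf B\Sigma^0_2$, then every infinite $\Delta_1(Y)$ binary tree has a path $W$ with $(Y\oplus W)'\le Y'$.

**(P4) Cuts** [SS, §4]. Let $M$ be a proper cut of $K\models\mathsf I\Delta_0+\exp$ that is closed under exponentiation. Then $M$, with the traces on $M$ of the $K$-finite sets, is a model of $\mathsf{WKL}_0^*$.

In the absence of $\Sigma^0_1$-induction we use the following familiar substitute for recursion.

**Lemma 2.1** ($\mathsf{RCA}_0^*$). *If $p$ is a function with $p(x)>x$ for all $x$, then the orbit $\{x_0,p(x_0),p(p(x_0)),\dots\}$ is an unbounded set that is $\le p$.*

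*Proof.* Put $y$ in the orbit if some subset of $[0,y]$, listed increasingly, is a run of $p$ from $x_0$ to $y$. This is a $\Delta_1(p)$ condition. For each $b\ge x_0$ the orbit has a greatest element $y\le b$. Then $p(y)$ is in the orbit and exceeds $b$. ∎

## 3. Jump control

Let $T$ be an unbounded set with $\min T\ge2$. A *block* of $T$ is an interval $(u,v]$, where $u<v$ are consecutive elements of $T$.

A *system* is a pair $\mathcal E=(T,E)$, where $E$ is a set of nonempty finite sets, called *edges*, such that:

- every edge is contained in a block;
- every colouring of a block $(u,v]$ with $u$ colours is constant on some edge in that block.

An *$\mathcal E$-set* is a subset of $(\min T,\infty)$ whose intersection with each block is either empty or an edge. If $t\in T$ and $\rho\subseteq[0,t]$, $\tau\subseteq(t,\infty)$ are $\mathcal E$-sets, then so is $\rho\cup\tau$.

A system $\mathcal F=(U,F)$ *refines* $\mathcal E$ if $U\subseteq T$ and every edge of $\mathcal F$ is an $\mathcal E$-set. Then every $\mathcal F$-set is an $\mathcal E$-set, so refinement is transitive. The *trivial system* has $T=[2,\infty)$ and edges $\{x\}$ for $x\ge3$.

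### A combinatorial lemma

**Lemma 3.1** ($\mathsf{WKL}_0$). *Let $\mathcal E=(T,E)$ be a system, $u\in T$, and $h:(u,\infty)\to u$. Let $c$ map the finite subsets of $(u,\infty)$ into $[0,b]$. Say that $Y$* improves *$\rho$ if $c(\rho\cup\tau)>c(\rho)$ for some finite $\mathcal E$-set $\tau\subseteq Y$.*

*There are $t\in T$ with $t>u$ and a colouring $g:(t,\infty)\to t$ such that every nonempty class $Y$ of $g$ has the following property.*

$(\ast)_t$ *The set $Y$ is contained in a class $X$ of $h$. For every $d:(u,t]\to u$ there is a possibly empty $\mathcal E$-set $\rho\subseteq X\cap(u,t]$ on which $d$ is constant and which $Y$ does not improve.*

*Proof.* By the finite Ramsey theorem, choose $N$ with the following property. Whenever the points and the pairs of $[0,N)$ are each coloured with $u$ colours, some $b+1$ points are homogeneous for both colourings. Put $q=u^N$ and $X_j=h^{-1}(j)$.

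Let $t\in T$ with $t>u$, let $j<u$, and let $d:(u,t]\to u$. A *$(t,j,d)$-candidate* is an $\mathcal E$-set contained in $X_j\cap(u,t]$ on which $d$ is constant. The empty set is always a candidate.

For $s\in T$ with $s>t$, call $(t,j,d,s)$ *productive* if every colouring of $X_j\cap(t,s]$ with $q$ colours has a class that improves all $(t,j,d)$-candidates. This is a $\Delta^0_1$ condition.

*Claim. Some $t_*\in T$ with $t_*>u$ is not the first entry of any productive quadruple.*

Suppose otherwise. Primitive recursion, which is available in $\mathsf{RCA}_0$, gives productive quadruples
$$(t_i,j_i,d_i,t_{i+1})\qquad(i<N).$$
For each $i<N$, colour $x\in X_{j_i}\cap(t_i,t_{i+1}]$ by the sequence $\langle d_l(x):i<l<N\rangle$. This uses at most $q$ colours. Let $C_i$ be a class that improves all $(t_i,j_i,d_i)$-candidates. It is nonempty, because it improves $\emptyset$. For $i<l<N$, let $w(i,l)$ be the constant value of $d_l$ on $C_i$.

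Choose $i_0<\dots<i_b$ homogeneous for both $i\mapsto j_i$ and $w$. We show by bounded induction on $k\le b+1$ that there is an $\mathcal E$-set
$$\rho_k\subseteq\bigcup_{k'<k}C_{i_{k'}}\qquad\text{with }c(\rho_k)\ge k.$$
Take $\rho_0=\emptyset$. Given $\rho_k$ with $k\le b$, homogeneity shows that $\rho_k\subseteq X_{j_{i_k}}$ and that $d_{i_k}$ is constant on $\rho_k$. So $\rho_k$ is a $(t_{i_k},j_{i_k},d_{i_k})$-candidate. Hence some $\mathcal E$-set $\tau\subseteq C_{i_k}$ has $c(\rho_k\cup\tau)>c(\rho_k)$. Put $\rho_{k+1}=\rho_k\cup\tau$. This is an $\mathcal E$-set because $t_{i_k}\in T$ separates its two parts.

We obtain $c(\rho_{b+1})>b$, a contradiction. This proves the claim.

Now let $s\in T$ with $s>t_*$. For each $j<u$ and $d:(u,t_*]\to u$, choose a colouring
$$g_{j,d}:X_j\cap(t_*,s]\to q$$
each of whose classes fails to improve some $(t_*,j,d)$-candidate. Colour $x\in(t_*,s]$ by $h(x)$ together with the sequence $\langle g_{h(x),d}(x)\rangle_d$. Every nonempty class of this colouring satisfies $(\ast)_{t_*}$. The number of colours is at most
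$$r=u\cdot q^{\,u^{t_*-u}},$$
which does not depend on $s$.

Property $(\ast)_{t_*}$ passes to nonempty subsets. König's lemma therefore gives $g:(t_*,\infty)\to r$ such that every nonempty bounded initial segment of each class satisfies $(\ast)_{t_*}$. If a class $Y\subseteq X_j$ improved all $(t_*,j,d)$-candidates, then by $\mathsf B\Sigma^0_1$ so would one of its bounded initial segments. So every nonempty class satisfies $(\ast)_{t_*}$.

Finally, take $t\in T$ with $t\ge\max(t_*,r)$ and restrict $g$ to $(t,\infty)$. Given $d:(u,t]\to u$, apply $(\ast)_{t_*}$ to its restriction to $(u,t_*]$. This gives $(\ast)_t$. ∎

### One jump

Fix an oracle $Z$. For a nonempty finite set $\sigma$, let $J(\sigma)$ be the set of $e$ such that machine $e$ with oracle $\sigma\oplus Z$ halts within $\max\sigma$ steps. Put $J(\emptyset)=\emptyset$. If $\tau$ lies above $\sigma$, then $J(\sigma)\subseteq J(\sigma\cup\tau)$. For an unbounded set $G$,
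$$(G\oplus Z)'=\bigcup_tJ(G\cap[0,t]).$$

Put $c_u(\emptyset)=0$. For a nonempty finite $\rho\subseteq(u,\infty)$, put
$$c_u(\rho)=1+\bigl|\{(\sigma,e):\sigma\subseteq[0,u],\ e\le u,\ e\in J(\sigma\cup\rho)\}\bigr|.$$
The function $c_u$ is bounded by $1+2^{u+1}(u+1)$ and is nondecreasing under end-extension.

A system $\mathcal F$ is *$Z$-stable* if $c_u(\rho\cup\tau)=c_u(\rho)$ whenever $\rho$ is an edge in a block $(u,v]$ and $\tau\subseteq(v,\infty)$ is a finite $\mathcal F$-set. Equivalently, for all such $\rho$ and $\tau$,
$$e\in J(\sigma\cup\rho\cup\tau)\iff e\in J(\sigma\cup\rho)\qquad(\sigma\subseteq[0,u],\ e\le u).\tag{1}$$

**Lemma 3.2.** *Let $(M,\mathcal X)\models\mathsf{RCA}_0^*$ with $Z,Z'\in\mathcal X$, and let $\mathcal E=(T,E)\le Z$ be a system. There are a set $U\le Z'$ and an infinite $\Delta_1(Z')$ binary tree such that, for every path $F\in\mathcal X$, the pair $(U,F)$ is a $Z$-stable system refining $\mathcal E$.*

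*Proof.* Let $V=\{u_0<\dots<u_k\}$ be a nonempty finite subset of $T$. A *$V$-plan* is a finite set $F$ of nonempty $\mathcal E$-sets such that:

- each member of $F$ is contained in some interval $(u_i,u_{i+1}]$ with $i<k$;
- for $i<k$, every colouring of $(u_i,u_{i+1}]$ with $u_i$ colours is constant on some member of $F$ in that interval.

An *$F$-set* is a subset of $(u_0,u_k]$ that meets each of these intervals in the empty set or in a member of $F$.

A set $Y\subseteq(u_k,\infty)$ *protects* $F$ if
$$c_{u_i}(\rho\cup\pi\cup\tau)=c_{u_i}(\rho)$$
whenever $\rho\in F$ lies in $(u_i,u_{i+1}]$, $\pi\subseteq(u_{i+1},u_k]$ is an $F$-set, and $\tau\subseteq Y$ is a finite $\mathcal E$-set.

Call $Y$ *$V$-safe* if it contains no edge of $\mathcal E$ or protects some $V$-plan. Safety passes to subsets. There are only finitely many $V$-plans, so by $\mathsf B\Sigma^0_1$ a set is $V$-safe if all its bounded initial segments are.

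Call $V$ *good* if, for every $s$, the interval $(u_k,s]$ has a colouring with $u_k$ colours whose classes are all $V$-safe. Goodness is $\Pi_1(Z)$. The set $\{\min T\}$ is good, since the empty plan is protected vacuously.

*Claim. Every good $V$ has a good extension $V\cup\{t\}$ with $t>\max V$.*

This is an arithmetical statement about $Z$ and $\mathcal E$, and the $\Delta_1(Z)$ sets form a model of $\mathsf{RCA}_0$ by (P1). By (P2), it suffices to prove the claim in $\mathsf{WKL}_0$.

Put $u=\max V$. König's lemma gives $h:(u,\infty)\to u$ whose classes are all $V$-safe. Apply Lemma 3.1 with $c=c_u$ to get $t$ and $g$. It suffices to show that each class $Y$ of $g$ is $(V\cup\{t\})$-safe.

We may assume that $Y$ contains an edge of $\mathcal E$. Then so does the class $X\supseteq Y$ of $h$, and hence $X$ protects a $V$-plan $F$. By bounded $\Sigma^0_1$-comprehension, form
$$F^+=F\cup\{\rho\subseteq X\cap(u,t]:\rho\text{ is a nonempty }\mathcal E\text{-set not improved by }Y\}.$$
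Since $Y$ contains an edge, it improves $\emptyset$. So the sets supplied by $(\ast)_t$ are nonempty, and $F^+$ is a $(V\cup\{t\})$-plan.

We check that $Y$ protects $F^+$. If $\rho\in F^+\setminus F$, then $\pi$ is empty. The required equality holds because $c_u$ is nondecreasing and $Y$ does not improve $\rho$. If $\rho\in F$, split $\pi$ into $\pi_0=\pi\cap[0,u]$ and $\pi_1=\pi\cap(u,t]$. Then $\pi_0$ is an $F$-set and $\pi_1\cup\tau$ is a finite $\mathcal E$-set contained in $X$. The equality holds because $X$ protects $F$. This proves the claim.

Return to $(M,\mathcal X)$. Let $p$ send the code of a good set to the code of its least good one-point end-extension, and send every other $x$ to $x+1$. Then $p\le Z'$. By Lemma 2.1, the orbit of $\{\min T\}$ is an unbounded set of codes. The sets they code are linearly ordered by end-extension. Their union $U$ is unbounded, $U\le Z'$, and every nonempty finite initial segment of $U$ is good.

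Call a plan *stable* if the empty set protects it. Every good $V$ has a stable plan. Indeed, let $u=\max V$, and take a colouring of the $\mathcal E$-block $(u,v]$ with $u$ colours and $V$-safe classes. One class contains an edge, so it protects a plan. The empty set then protects the same plan. Moreover, the restriction of a stable $V$-plan to a nonempty initial segment of $V$ is again a stable plan.

Consider the binary strings $\alpha$ such that, for every $u\in U$ with $2^{u+1}\le|\alpha|$, the first $2^{u+1}$ bits of $\alpha$ are the characteristic function of a stable $(U\cap[0,u])$-plan. These strings form a $\Delta_1(Z')$ tree, which is infinite by the preceding paragraph. If $F$ is a path, then $(U,F)$ is a system refining $\mathcal E$. Each instance of stability concerns a finite initial segment of $U$, so $(U,F)$ is $Z$-stable. ∎

**Lemma 3.3** ($\mathsf{RCA}_0^*$). *If $\mathcal F=(U,F)$ is $Z$-stable and $G$ is an unbounded $\mathcal F$-set, then $(G\oplus Z)'\le G\oplus Z\oplus U$.*

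*Proof.* Given $e$, find the first block $(u,v]$ that meets $G$ and has $u\ge e$. Apply (1) with $\sigma=G\cap[0,u]$, $\rho=G\cap(u,v]$ and $\tau=G\cap(v,t]$, for each $t\in U$ above $v$. This shows that $e\in(G\oplus Z)'$ if and only if $e\in J(G\cap[0,v])$. ∎

### Several jumps

Given $(M,\mathcal X)$, call $Z$ *$n$-admissible* if $Z,Z',\dots,Z^{(n)}\in\mathcal X$. By (P1), this property is closed downward under $\le$ and implies $(M,Z)\models\mathsf B\Sigma^0_{n+1}$.

**Theorem 3.4.** *Let $(M,\mathcal X)\models\mathsf{WKL}_0^*$ be countable and let $n\ge1$. Let $Z$ be $n$-admissible and let $\mathcal E\le Z$ be a system. There is a system $\mathcal F\in\mathcal X$ with the following properties.*

1. *$\mathcal F$ refines a $Z$-stable system $\mathcal E_1\in\mathcal X$, which refines $\mathcal E$.*
2. *Every unbounded $\mathcal F$-set $G\in\mathcal X$ satisfies*
$$(G\oplus Z)^{(j)}\le G\oplus Z^{(j)}\qquad(1\le j\le n).$$
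*In particular, $G\oplus Z$ is $n$-admissible.*

*Proof.* We use external induction on $n$. Take $U$ and the tree from Lemma 3.2.

If $n=1$, choose any path $F\in\mathcal X$ and put $\mathcal F=\mathcal E_1=(U,F)$. Since $U\le Z'$, Lemma 3.3 gives the result.

If $n>1$, then $(M,Z')\models\mathsf B\Sigma^0_2$. By (P3), choose a path $F$ such that $Z_1=Z'\oplus F$ satisfies $Z_1'\le Z''$. Then $Z_1\in\mathcal X$, and $Z_1^{(j)}\le Z^{(j+1)}$ for $1\le j<n$. So $Z_1$ is $(n-1)$-admissible.

Put $\mathcal E_1=(U,F)$, so that $\mathcal E_1\le Z_1$. Apply the induction hypothesis to $Z_1$ and $\mathcal E_1$ to obtain $\mathcal F$.

An unbounded $\mathcal F$-set $G\in\mathcal X$ is an $\mathcal E_1$-set. By Lemma 3.3,
$$(G\oplus Z)'\le G\oplus Z'\le G\oplus Z_1.$$
For $1\le j<n$, (P1) and the induction hypothesis now give
$$(G\oplus Z)^{(j+1)}\le(G\oplus Z_1)^{(j)}\le G\oplus Z_1^{(j)}\le G\oplus Z^{(j+1)}.\qquad∎$$

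## 4. Proof of Theorem A

Fix a countable $(M,\mathcal X)\models\mathsf{WKL}_0^*$. Call an arbitrary $A\subseteq M$ *solvable* if, for every system $\mathcal F\in\mathcal X$, some unbounded $\mathcal F$-set in $\mathcal X$ is homogeneous for $A$.

**Proposition 4.1.** *Let $n\ge1$ and let $Z_0$ be $n$-admissible. There is a family $S\ni Z_0$ of $n$-admissible sets such that $(M,S)\models\mathsf W_{n+1}$, and every solvable set that is arithmetical over $\mathcal X$ has an unbounded homogeneous set in $S$.*

*Proof.* Let $Z$ be $n$-admissible. Apply Theorem 3.4 to $Z$ and the trivial system, obtaining $\mathcal F$ and $\mathcal E_1$. We show that each of the following tasks has a solution $G$ with $G\oplus Z$ $n$-admissible.

*A solvable set $A$.* Take an unbounded $\mathcal F$-set $G\in\mathcal X$ that is homogeneous for $A$.

*An infinite $\Delta_1(Z)$ binary tree.* By (P3), take a path $G$ with $(G\oplus Z)'\le Z'$.

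*An instance $(R_i)_{i\in M}\le Z$ of $\mathsf{COH}$.* In each block $(u,v]$ of $\mathcal F$, choose the least edge that is homogeneous for all $R_i$ with $2^{i+1}\le u$. Such an edge exists because these sets determine at most $u$ colours. The union $G$ of the chosen edges is an unbounded $\mathcal F$-set in $\mathcal X$.

To see that $G$ is cohesive, fix $i$. For $\varepsilon<2$, let $e_\varepsilon$ be a machine that halts with oracle $X\oplus Z$ exactly when some $x\in X$ has $R_i(x)=\varepsilon$. Take an $\mathcal F$-block whose left endpoint is at least $\max(e_0,e_1,2^{i+1})$. Inside it, take an $\mathcal E_1$-block $(u,v]$ that meets $G$, and put $\rho=G\cap(u,v]$.

The function $R_i$ omits some value $\varepsilon$ on $\rho$, so $e_\varepsilon\notin J(\rho)$. By (1) with $\sigma=\emptyset$, machine $e_\varepsilon$ does not halt with oracle $(G\cap(u,\infty))\oplus Z$. So $R_i$ is constant on $G\cap(u,\infty)$.

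There are only countably many tasks over $(M,\mathcal X)$. Build a chain $Z_0\le Z_1\le\cdots$ of $n$-admissible sets, of external length $\omega$, by joining one solution at each step. Arrange to treat every solvable arithmetical set, and every instance of $\mathsf{WKL}$ or $\mathsf{COH}$ that is $\le Z_k$ for some $k$. Put
$$S=\{X:X\le Z_k\text{ for some }k\in\omega\}.$$
By (P1), $(M,S)\models\mathsf B_{n+1}$. The other properties hold by construction. ∎

**Lemma 4.2.** *Every set $A$ that is $\Sigma^0_1$ over $\mathcal X$ is solvable.*

*Proof.* Let $A_s$ be the set of elements of $A$ with a witness at most $s$. Let $\mathcal F=(U,F)\in\mathcal X$ be a system.

*Case 1: for every $t$, some block $(u,v]$ with $u\ge t$ has an edge contained in $A$.* By $\mathsf B\Sigma^0_1$, such an edge is contained in some $A_s$. Searching therefore gives functions $\rho,p\in\mathcal X$ such that $\rho(t)\subseteq A$ is an edge in a block $(u,p(t)]$ with $u\ge t$.

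Let $G$ be the union of the edges $\rho(t)$ for $t$ in the $p$-orbit of $0$. These edges lie in distinct blocks. By Lemma 2.1, and since $\rho(t)\subseteq(t,p(t)]$, the set $G$ is unbounded and belongs to $\mathcal X$. It is an $\mathcal F$-set contained in $A$.

*Case 2: for some $u_0\in U$, no edge above $u_0$ is contained in $A$.* For every $s$, each block above $u_0$ has an edge that is homogeneous for $A_s$. That edge must be disjoint from $A_s$.

Consider the binary strings, of any length $s$, that code a set disjoint from $[0,u_0]\cup A_s$ which meets every block contained in $(u_0,s)$ in an edge. They form an infinite tree in $\mathcal X$. Any path in $\mathcal X$ is an unbounded $\mathcal F$-set disjoint from $A$. ∎

**Proof of Theorem A.** Put $n=m-1$. By (P1) and (P2), there is a countable $(M,\mathcal X)\models\mathsf{WKL}_0^*$ containing all $\Delta_m(Z)$ sets. Then $Z$ is $n$-admissible. Take $S$ from Proposition 4.1.

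An instance of $\Sigma^0_m\text{-Subset}$ in $(M,S)$ is $\Sigma_{n+1}(Y)$ for some $Y\in S$. It is therefore $\Sigma_1(Y^{(n)})$, and $Y^{(n)}\in\mathcal X$. By Lemma 4.2 it is solvable, so it has a solution in $S$.

If $\mathsf B_m$ does not prove $\forall X\,\varphi(X)$, with $\varphi$ arithmetical, apply this construction to a countable $(M,Z)\models\mathsf B\Sigma^0_m+\neg\varphi(Z)$. The resulting model still satisfies $\neg\varphi(Z)$. ∎

**Remark.** The construction also recovers two main theorems of [LPM]. If $\mathsf I\Sigma_m(Z)$ holds, we may take $(M,\mathcal X)\models\mathsf{WKL}_0$. All $(m-1)$-admissible sets then satisfy $\mathsf I\Sigma^0_m$, which gives Main Theorem 1.10.

If $M=\omega$ and $Q$ has PA degree over $\emptyset^{(n)}$, we may take $\mathcal X$ to be a Scott set of $Q$-computable sets containing $\emptyset^{(n)}$. Theorem 3.4 and Lemma 4.2 then give every $\Sigma^0_{n+1}$ set an infinite homogeneous set $H$ with $H^{(n)}\le_TH\oplus\emptyset^{(n)}\le_TQ$. This gives Main Theorem 1.6.

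## 5. Proof of Theorem C

For the next three lemmas, let $(M,\mathcal X)\models\mathsf{WKL}_0^*$ be countable and contain a scale $C=\{a_i:i\in I\}$. Fix $\ell\in M$ above $I$.

**Lemma 5.1.** *For every relation $R\in\mathcal X$ there is a relation $R^*\in\mathcal X$ such that*
$$(\bar x,i)\in R^*\iff(\bar x,a_i)\in R\qquad\text{for all }\bar x\text{ and all }i\in I.$$

*Proof.* The sets $\{(\bar x,i):i\in I,\ (\bar x,a_i)\in R\}$ and $\{(\bar x,i):i\in I,\ (\bar x,a_i)\notin R\}$ are disjoint and $\Sigma^0_1$. Apply $\Sigma^0_1$-separation. ∎

**Lemma 5.2.** *Let $A\subseteq M^k$ be arithmetical over $\mathcal X$. There are $b\in M$, a function $f:M^k\to b$ in $\mathcal X$, and a set $D\subseteq[0,b)$ definable with parameters in $(M,I)$, such that $A=f^{-1}(D)$.*

*Proof.* We use external induction on a formula defining $A$. An atomic formula defines a member of $\mathcal X$, so we take its characteristic function and $D=\{1\}$. For a negation, replace $D$ by $[0,b)\setminus D$. For a conjunction, pair the two functions and take the product of the two sets.

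Now suppose that $A=\{\bar x:\exists y\ f(\bar x,y)\in D\}$, with $f,b,D$ as in the statement. Apply Lemma 5.1 to
$$R=\{(\bar x,j,t):\exists y\le t\ f(\bar x,y)=j\}.$$
Let $f_1(\bar x)$ be the code of the finite set
$$\{(j,i)\in b\times\ell:(\bar x,j,i)\in R^*\}.$$
Then $f_1\in\mathcal X$, and its range is bounded. Let $D_1$ be the set of codes of those $s\subseteq b\times\ell$ that contain a pair $(j,i)$ with $j\in D$ and $i\in I$. This set is definable in $(M,I)$. Since the $a_i$ are cofinal in $M$, we have $A=f_1^{-1}(D_1)$. ∎

**Lemma 5.3.** *Let $f:M\to b$ belong to $\mathcal X$, and let $D\subseteq M$. Suppose that the set*
$$B_w=\{i\in I:w(i)\in D\}$$
*has a coded solution whenever $w$ is a finite sequence of length $\ell$ with $w(i)\in\operatorname{ran}f$ for all $i\in I$. Then $f^{-1}(D)$ is solvable.*

*Proof.* Let $\mathcal F\in\mathcal X$ be a system. For each $t$, take the first block $(u,v]$ with $u\ge\max(b,t)$. Let $\rho(t)$ be the least edge in this block on which $f$ is constant. The function $\rho$ belongs to $\mathcal X$.

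Apply Lemma 5.1 to $R=\{(j,t):f(\min\rho(t))=j\}$. For $i<\ell$, let $w(i)$ be the least $j<b$ with $(j,i)\in R^*$, or $0$ if there is none. For $i\in I$, the number $w(i)$ is the value of $f$ on $\rho(a_i)$. So $\rho(a_i)$ is contained in $f^{-1}(D)$ if $i\in B_w$, and is disjoint from it otherwise.

Let $d$ be a coded solution for $B_w$, and put
$$G=\bigcup_{i\in d\cap I}\rho(a_i).$$
This set is unbounded and homogeneous for $f^{-1}(D)$. It is an $\mathcal F$-set, because the edge $\rho(t)$ depends only on its block. Finally,
$$x\in G\iff\exists t<x\,\bigl(t\in C\ \wedge\ |C\cap[0,t)|\in d\ \wedge\ x\in\rho(t)\bigr),$$
so $G\in\mathcal X$. ∎

**Proof of Theorem C.** The implication (b)⇒(a) is immediate.

(c)⇒(b). Extend the $\Delta_m(Z)$ sets to a countable $(M,\mathcal X)\models\mathsf{WKL}_0^*$. Then $C\in\mathcal X$ and $Z$ is $(m-1)$-admissible.

Write any set that is arithmetical over $\mathcal X$ as $f^{-1}(D)$, using Lemma 5.2. Each $B_w$ is definable in $(M,I)$, so it has a coded solution by (c). By Lemma 5.3, every set that is arithmetical over $\mathcal X$ is solvable. Proposition 4.1 now gives (b), since $S\subseteq\mathcal X$.

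(a)⇒(c). Let $B\subseteq I$ be definable in $(M,I)$. Since $C$ and $I$ are definable in $(M,Z)$, so is
$$A_B=\bigcup_{i\in B}[a_i,a_{i+1}).\tag{2}$$
Let $H\in S$ be unbounded and homogeneous for $A_B$. By (P1) and (P2), the $\Delta_m(H\oplus Z)$ sets extend to a countable model of $\mathsf{WKL}_0^*$. This model contains $H$ and $C$.

Let $R$ be the set of $t\in C$ such that $H$ meets $[t,t^+)$, where $t^+$ is the next element of $C$. Apply Lemma 5.1 and put $d=R^*\cap[0,\ell)$, for any $\ell$ above $I$. Then
$$d\cap I=\{i\in I:H\cap[a_i,a_{i+1})\ne\emptyset\}.$$
This set is cofinal in $I$ and homogeneous for $B$. ∎

## 6. Proofs of Theorems B and D

We need models with a scale indexed by $\omega$. The next lemma is a version of the usual construction of models of collection as cuts. Write $\mathrm{SSy}(K)$ for the family of traces on $\omega$ of $K$-finite sets.

**Lemma 6.1.** *Let $n\ge1$, and let $(K,Z)\models\mathsf B\Sigma^0_{n+1}+\forall y\,\exists z\,\theta(x_0,y,z,Z)$, where $\theta$ is $\Pi^0_n$ and $x_0\in K$. Suppose that $K$ is nonstandard, and that $(K,Z)$ is $\aleph_1$-saturated or satisfies full induction. Then there is a proper cut $M\ni x_0$ of $K$ such that:*

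1. *$(M,Z\cap M)\models\mathsf B\Sigma^0_{n+1}+\forall y\,\exists z\,\theta(x_0,y,z,Z\cap M)$;*
2. *$M$ has a $\Delta_{n+1}(Z\cap M)$ scale with cut $\omega$;*
3. *$\mathrm{SSy}(M)=\mathrm{SSy}(K)$.*

*Proof.* Let $Z_j$ be $Z^{(j)}$ as computed in $K$. By (P1), there is an elementary function $q$ such that $\mathsf B\Sigma^0_{n+1}$ proves
$$\theta(x,y,z,Z)\leftrightarrow q(x,y,z)\notin Z^{(n)}.\tag{3}$$
Let $p(x)$ be the least $s>2^x$ such that:

- (i) for every $j<n$ and every $e\le x$ in $Z_{j+1}$, machine $e$ with oracle $Z_j$ halts within $s$ steps;
- (ii) for every $y\le x$ there is $z\le s$ with $q(x_0,y,z)\notin Z_n$.

The $\Delta_{n+1}(Z)$ sets of $K$ form a model of $\mathsf{RCA}_0^*$ containing $Z_0,\dots,Z_n$. By $\mathsf B\Sigma^0_1$ in that model, $p$ is total.

Take a nonstandard $a_0>x_0$, and put $a_{i+1}=p(a_i)$ for $i\in\omega$. Let
$$M=\{x\in K:x\le a_i\text{ for some }i\in\omega\}.$$
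This cut is closed under exponentiation and under $p$. It is proper. In the saturated case, every countable subset of $K$ is bounded. In the other case, $p$ can be iterated a nonstandard number of times.

By (P4), the traces on $M$ of the $K$-finite sets form a model of $\mathsf{WKL}_0^*$. This model contains $Z_j\cap M$ for $j\le n$, since $Z_j$ is piecewise coded in $K$. By (i), $Z_{j+1}\cap M$ is the jump of $Z_j\cap M$ as computed in $M$. So (P1) gives $(M,Z\cap M)\models\mathsf B\Sigma^0_{n+1}$. Hence (3) also holds there, and (ii) gives the rest of item 1.

Conditions (i) and (ii) involve only elementary computations with oracles $Z_0,\dots,Z_n$, so they define the same function $p$ in $M$. The $p$-orbit of $a_0$ in $M$ is $\{a_i:i\in\omega\}$. By Lemma 2.1 and (P1), this orbit is $\Delta_{n+1}(Z\cap M)$. This gives item 2.

Finally, intersecting a $K$-finite set with $[0,a_0)$ preserves its trace on $\omega$ and gives a code below $2^{a_0}\in M$. This gives item 3. ∎

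**Proof of Theorem B.** Suppose that $\mathsf B_m$ does not prove a given $\forall\Pi^0_{m+2}$ sentence. Its negation has the form
$$\exists Z\,\exists x\,\forall y\,\exists z\ \theta(x,y,z,Z),\qquad\theta\in\Pi^0_{m-1}.$$
Take an $\aleph_1$-saturated $(K,Z)\models\mathsf B\Sigma^0_m$ and an element $x_0$ witnessing this negation. By saturation, $\mathrm{SSy}(K)=\mathcal P(\omega)$.

Apply Lemma 6.1 with $n=m-1$, obtaining $M$ and a scale $C$ with cut $\omega$. Every subset of $\omega$ is coded in $M$. So every subset of $\omega$ has a coded solution, namely itself or its complement.

Take a countable elementary substructure of $(M,Z\cap M,C)$ containing $x_0$ and the parameters defining $C$. The cut is definable from $C$, so condition (c) of Theorem C is a first-order scheme in this structure. It therefore holds in the substructure. By Theorem C, the substructure expands to a model of $\mathsf W_m+\text{Arith-Subset}$. The given sentence is false in this model. This proves the first assertion.

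The second assertion follows from the first and the Paris–Friedman theorem with a set parameter, which says that $\mathsf B_m$ is $\forall\Pi^0_{m+1}$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_{m-1}$ (see [HP, §IV.1] and [PY]). ∎

**Proof of Theorem D.** Let $\chi_m$ be the following statement.

> For every scale $C$ that is $\Delta_m$-definable with number parameters, with cut $I$, and every finite set $s$ of triples, the set $\{k\in I:\exists i\in I\ \forall j\in I\ (k,i,j)\in s\}$ has a coded solution.

Using a universal $\Sigma_m$ formula, this is a single first-order sentence.

*Step 1: $\mathsf B_m+\Sigma^0_{m+1}\text{-Subset}$ proves $\chi_m$.*

Work in a countable model of this theory. Let $B$ be the set determined by $C$ and $s$, and define $A_B$ by (2). For $x\ge a_0$, put $\iota(x)=|C\cap[0,x]|-1$. Then
$$x\in A_B\iff x\ge a_0\ \wedge\ \exists y\in C\ \forall z\in C\ (\iota(x),\iota(y),\iota(z))\in s.$$
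So $A_B$ is $\Sigma_2(C)$, and hence $\Sigma_{m+1}$. It therefore has an unbounded homogeneous set in the model. The proof of (a)⇒(c) in Theorem C turns this set into a coded solution for $B$.

*Step 2: a model in which $\chi_m$ fails.*

There is a countable $\omega$-model $\mathcal S$ of $\mathsf{WKL}_0+\Delta^0_2\text{-Subset}+\neg\Sigma^0_2\text{-Subset}$. We recall how this follows from known results.

There is a $\Sigma^0_2$ set $B$ that is hyperimmune and has $\emptyset'$-hyperimmune complement ([B+]; [LPM, Proposition 7.1]). Call $Y$ *weak* if the principal function of $B$ is $Y$-hyperimmune and that of its complement is $Y'$-hyperimmune. By [LPM, Theorem 3.9 and Main Theorem 1.8], relativized, if $Y$ is weak then every instance of $\mathsf{WKL}$ or $\Delta^0_2\text{-Subset}$ relative to $Y$ has a solution $H$ with $Y\oplus H$ weak. Iterating gives a countable $\omega$-model $\mathcal S$ of these two principles that consists of weak sets. No weak set is an infinite homogeneous set for $B$.

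By Scott's theorem [Sc], every countable $\omega$-model of $\mathsf{WKL}_0$ is the standard system of a countable nonstandard model of PA. Take such a model $K$ for $\mathcal S$. Apply Lemma 6.1 with $n=m-1$, $Z=\emptyset$ and a trivially true $\theta$. We get a countable $M\models\mathsf B\Sigma_m$ with $\mathrm{SSy}(M)=\mathcal S$ and a $\Delta_m$ scale $\{a_i:i\in\omega\}$.

Write $B=\{k:\exists i\,\forall j\ (k,i,j)\in P\}$ with $P$ computable. Then $P$ is coded in $M$, but $B$ has no coded solution. Hence $M\models\neg\chi_m$.

*Step 3: $M$ expands to a model of $\mathsf W_m+\Delta^0_{m+1}\text{-Subset}$.*

Extend the $\Delta_m$ sets of $M$ to a countable $(M,\mathcal X)\models\mathsf{WKL}_0^*$, and fix a nonstandard $\ell\in M$. We show that every set $A$ that is $\Delta^0_2$ over $\mathcal X$ is solvable.

Put $A_0=A$ and $A_1=M\setminus A$. For $\varepsilon<2$, choose a bounded formula $\theta_\varepsilon$ over $\mathcal X$ such that $x\in A_\varepsilon$ if and only if $\exists y\,\forall z\,\theta_\varepsilon(x,y,z)$. By $\mathsf B\Sigma^0_1$ and the cofinality of the scale,
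$$x\in A_\varepsilon\iff\exists i\in\omega\ \forall j\in\omega\ \exists y\le a_i\ \forall z\le a_j\ \theta_\varepsilon(x,y,z).$$
Two applications of Lemma 5.1 give $R\in\mathcal X$ such that
$$x\in A_\varepsilon\iff\exists i\in\omega\ \forall j\in\omega\ (x,\varepsilon,i,j)\in R.$$

Let $f(x)$ be the code of $\{(\varepsilon,i,j)\in2\times\ell\times\ell:(x,\varepsilon,i,j)\in R\}$. Let $D_\varepsilon$ be the set of codes of those $s\subseteq2\times\ell\times\ell$ that satisfy $\exists i\in\omega\ \forall j\in\omega\ (\varepsilon,i,j)\in s$. Then $f\in\mathcal X$ has bounded range, and $A_\varepsilon=f^{-1}(D_\varepsilon)$.

Let $w$ be a finite sequence of length $\ell$ with $w(k)\in\operatorname{ran}f$ for all $k\in\omega$. The two sets $\{k\in\omega:w(k)\in D_\varepsilon\}$, for $\varepsilon<2$, are complementary in $\omega$. Both are $\Sigma^0_2$ relative to
$$\{(k,\varepsilon,i,j)\in\omega^4:(\varepsilon,i,j)\in w(k)\},$$
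which belongs to $\mathrm{SSy}(M)=\mathcal S$. Since $\mathcal S\models\Delta^0_2\text{-Subset}$, the set $\{k\in\omega:w(k)\in D_0\}$ has a coded solution. By Lemma 5.3, $A$ is solvable.

Finally, apply Proposition 4.1 with $Z_0=\emptyset$ and $n=m-1$ to get $S$. Every instance of $\Delta^0_{m+1}\text{-Subset}$ in $(M,S)$ is $\Delta_2(Y^{(m-1)})$ for some $Y\in S$, and so is $\Delta^0_2$ over $\mathcal X$. It therefore has a solution in $S$. Thus
$$(M,S)\models\mathsf W_m+\Delta^0_{m+1}\text{-Subset}+\neg\chi_m.\qquad∎$$

## References

- [B+] H. Benham, A. DeLapo, D. Dzhafarov, R. Solomon, J. D. Villano, *The Ginsburg–Sands theorem and computability theory*, arXiv:2402.05990.
- [CJS] P. Cholak, C. Jockusch, T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001).
- [CLY] C. T. Chong, S. Lempp, Y. Yang, *On the role of the collection principle for $\Sigma^0_2$-formulas in second-order reverse mathematics*, Proc. Amer. Math. Soc. 138 (2010).
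- [CM] C. T. Chong, K. J. Mourad, *The degree of a $\Sigma_n$ cut*, Ann. Pure Appl. Logic 48 (1990).
- [CSY] C. T. Chong, T. Slaman, Y. Yang, *The metamathematics of stable Ramsey's theorem for pairs*, J. Amer. Math. Soc. 27 (2014).
- [FKWY] M. Fiori-Carones, L. A. Kołodziejczyk, T. L. Wong, K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.
- [HP] P. Hájek, P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
- [Hw] Hwang, proof that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, 2026; cited from [P], reference 20.
- [KKY] L. A. Kołodziejczyk, K. W. Kowalik, K. Yokoyama, *How strong is Ramsey's theorem if infinity can be weak?*, J. Symbolic Logic 88 (2023).
- [LP] L. Liu, L. Patey, *The reverse mathematics of the Ordered Variable Word theorem*, arXiv:2606.12962.
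- [LPM] Q. Le Houérou, L. Levy Patey, A. Mimouni, *The reverse mathematics of the pigeonhole hierarchy*, arXiv:2407.01236.
- [LPY] Q. Le Houérou, L. Levy Patey, K. Yokoyama, *$\Pi^0_4$ conservation of Ramsey's theorem for pairs*, arXiv:2404.18974.
- [MP] B. Monin, L. Patey, *The weakness of the pigeonhole principle under hyperarithmetical reductions*, arXiv:1905.08425.
- [P] L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.
- [PY] L. Patey, K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018).
- [Sc] D. Scott, *Algebras of sets binumerable in complete extensions of arithmetic*, Proc. Sympos. Pure Math. 5 (1962).
- [Si] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
- [SS] S. G. Simpson, R. L. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986).
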